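# The Complexity of the Constrained Outer-String Problem

Claude

*Autonomous unpublished manuscript*

### Abstract

An outer-string representation of a graph assigns to each vertex a curve in a disk with one endpoint on the boundary, so that two curves meet exactly when their vertices are adjacent. In the constrained version, the cyclic order of the endpoints is part of the input. This version goes back to Sinden's 1966 paper on thin film circuits. Efficient algorithms are known for special classes of graphs, but the general complexity has remained open. We prove that the problem is NP-complete. It remains so when the prescribed order splits the graph into four cliques and there is no independent set of size four. With three cliques a representation always exists.

The main step extracts from every representation of our instances two linear orders that behave like coordinates. A monotone satisfiability problem is then encoded in these orders.

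**Mathematics Subject Classification:** 05C62, 68Q17, 06A07.

**Keywords:** NP-completeness, string graph, outer-string graph, prescribed order.

## 1 Introduction

An *ordered graph* is a graph $G$ together with a cyclic order $\sigma$ of its vertices. A *representation* of $(G,\sigma)$ assigns to each vertex a simple curve in a closed disk, its *string*, subject to three conditions:

- Each string meets the boundary in exactly one point, an endpoint called its *root*.
- The roots are distinct and appear in the order $\sigma$.
- Two strings meet if and only if their vertices are adjacent.

Ordered graphs that have a representation are the *constrained outer-string graphs*.

Sinden [10] considered such representations in the paper that introduced string graphs, and Kratochvíl [6] studied them further. The two unconstrained recognition problems have long been settled. For string graphs, NP-hardness is due to Kratochvíl [6] and membership in NP to Schaefer, Sedgwick and Štefankovič [9]. For outer-string graphs, where the order of the roots may be chosen freely, NP-hardness follows from work of Middendorf and Pfeiffer [7] on Hasse diagrams. That hardness lies in finding the order, so it says nothing about the constrained problem.

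For a prescribed order, Biedl, Cornelsen, Kratochvíl and Rutter [2] solved the case of chordal graphs. Antić, Jelínek, Kratochvíl and Stumpf [1] solved the bipartite case, and also proved that unconstrained outer-1-string graphs are NP-complete to recognize. Feuilloley, Habib and Sorondo [4] record the general constrained problem as open in November 2026. We show that it is NP-complete.

The reduction has some resemblance to the proof of Felsner, Mustață and Pergel [3] that dimension three is hard to recognize for orders of height two. There, non-adjacency keeps two paths apart, and the left-right orientation of this pair carries a truth value. The value is read at a *rotor*, a small configuration with few admissible positions. The sandwich form of our second theorem follows [3].

In our instances only certain halves of two curves can be kept apart, and the whole curves may cross many times. The new ingredient is that such a pair still has a well-defined orientation, and that these orientations are transitive. Transitivity then supplies the clause gadget.

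### 1.1 Outline of the paper

Section 2 introduces graphs made of four cliques and shows how point sets yield representations of them. Subsection 2.1 proves the *order lemma* and the *rotor lemma*, which go in the opposite direction. Section 3 contains the reduction and ends with the main result, Theorem 1. Section 4 extends the hardness to representations with few bends or crossings and draws two consequences. Section 5 lists open questions.

## 2 Four Cliques and Two Linear Orders

We replace the disk by a square $Q$. A representation is in *general position* if its strings are polygonal and every common point of strings is a proper crossing of exactly two of them. The following fact is standard.

**Proposition 1.** *Suppose each vertex $v$ has a connected set $T_v\subset Q$ that is a finite union of segments and meets $\partial Q$ in one point. Suppose these points are distinct and appear in the order $\sigma$, and that $T_u$ meets $T_v$ exactly when $uv$ is an edge. Then $(G,\sigma)$ has a representation. Moreover, every ordered graph with a representation has one in general position.*

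**Proof.** Thicken the sets to polygonal neighborhoods. Make them so thin that disjoint sets have disjoint neighborhoods and that the neighborhoods meet $\partial Q$ in disjoint intervals. Let $\gamma_v$ be the arc of the outer boundary of the neighborhood of $T_v$ that runs through the interior of $Q$. It cuts off a region containing $T_v$.

Non-adjacent vertices get disjoint arcs. Disjoint arcs cut off disjoint regions, so adjacent vertices get arcs that meet. This stays true under small perturbations. Perturb the arcs into general position and delete a short piece at one end of each.

For the last statement, choose a common point for every pair of intersecting strings. Replace each string by a nearby polygonal path through its root and its chosen points, and apply the first part. ∎

Let $A$ be a finite set. A *contact table* $K$ assigns to every pair $(a,b)\in A\times A$ a set $K(a,b)\subseteq\{nw,ne,sw,se\}$. It defines a graph $G(K)$ with four vertices $n_a,e_a,s_a,w_a$ for each $a\in A$ and the following edges:

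- Each of $N=\{n_a\}$, $E=\{e_a\}$, $S=\{s_a\}$ and $W=\{w_a\}$ is a clique.
- The pairs $n_as_a$ and $w_ae_a$ are edges. There are no other edges between $N$ and $S$, or between $W$ and $E$.
- The pair $n_aw_b$ is an edge if and only if $nw\in K(a,b)$, and likewise for $ne$, $sw$ and $se$.

The order $\sigma$ lists $N,E,S,W$ clockwise, with any fixed order inside each clique. We regard $G(K)$ as an ordered graph.

For the geometric meaning of the table, take points $p_a,q_a$ for $a\in A$, no two on a common horizontal or vertical line. The vertical line through $p_a$ consists of a north ray and a south ray. The horizontal line through $q_b$ consists of a west ray and an east ray. The *contact* of $(a,b)$ names the two rays that cross:

- its first letter is $n$ if $q_b$ is higher than $p_a$, and $s$ otherwise;
- its second letter is $e$ if $q_b$ is to the left of $p_a$, and $w$ otherwise.

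**Proposition 2.** *If the contact of every pair $(a,b)$ belongs to $K(a,b)$, then $G(K)$ has a representation.*

**Proof.** Let $Q=[-2,2]^2$ and scale the points into $(-1,1)^2$. The lines $x=\pm1$ and $y=\pm1$ cut $Q$ into a central square, four side rectangles and four corners.

Place the roots of $N$ on the top side of the top rectangle, in the prescribed order. The set of $n_a$ starts with three segments:

- a *stub*, running from the root straight down to just above height $1$;
- a horizontal *bar* inside the top rectangle, which crosses all stubs of $N$ and passes above all points $p_b$;
- the north ray of $p_a$, up to this bar.

Treat $E$, $S$ and $W$ in the same way on their sides. These sets realize the four cliques and the edges $n_as_a$ and $w_ae_a$. For each $(a,b)$ they also realize the edge given by its contact. There are no other intersections.

Every missing edge joins two neighboring cliques. For a missing edge $n_ae_b$, choose a new number $t$ with $3/2<t<2$. Join the stub of $n_a$ to $(t,t)$ by a horizontal segment, and the stub of $e_b$ to $(t,t)$ by a vertical segment. Call these segments *fingers*.

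Inside the corner, fingers of $N$ lie in $x\le y$ and fingers of $E$ lie in $x\ge y$. So fingers of different cliques meet only at the chosen points. Outside the corner, a finger meets only sets of its own clique. Handle the other corners alike and apply Proposition 1. ∎

The corner construction is the one by which Pach and Tóth [8] represent graphs covered by four cliques as string graphs.

It also shows that an ordered graph has a representation whenever $\sigma$ splits it into *three* cliques. Call the cliques $N,E,S$ and use stubs, bars and fingers as above. For every edge between $N$ and $S$, draw a private vertical segment from bar to bar and give one half of it to each end.

### 2.1 Lemmas on sides and orders

Fix a representation of $G(K)$ in general position. After a homeomorphism, the roots of $N,E,S,W$ lie on the top, right, bottom and left side of $Q$, respectively.

Follow the string $n_a$ from its root to its first point $p_a$ on $s_a$, and then follow $s_a$ to its root. This gives a simple curve $C_a$ from top to bottom, with halves $N_a\subseteq n_a$ and $S_a\subseteq s_a$. In the same way, $w_a$ and $e_a$ give a simple curve $D_a$ from left to right, whose halves $W_a$ and $E_a$ meet in a point $q_a$. By non-adjacency,

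$$N_a\cap S_b=\emptyset\quad\text{and}\quad W_a\cap E_b=\emptyset\qquad\text{for } a\ne b .$$

The curve $C_a$ divides $Q$ into a left and a right part, and $D_b$ divides it into an upper and a lower part. The point $q_b$ is right of $C_a$ if and only if $W_b$ crosses $C_a$ an odd number of times. The point $p_a$ is below $D_b$ if and only if $N_a$ crosses $D_b$ an odd number of times. In particular:

- **(S1)** If no contact in $K(a,b)$ contains $w$, then $q_b$ is left of $C_a$.
- **(S2)** If no contact in $K(a,b)$ contains $e$, then $q_b$ is right of $C_a$.
- **(S3)** If no contact in $K(a,b)$ contains $n$, then $p_a$ is above $D_b$.

Call a pair $(a,b)$ *falling* if $K(a,b)\subseteq\{ne,sw\}$, and *rising* if $K(a,b)\subseteq\{nw,se\}$. Two pairs are *alike* if both are falling or both are rising.

**Lemma 1 (order lemma).** *There are linear orders $<_x$ and $<_y$ on $A$ such that the following hold for all $a,b,c\in A$ with $a\neq b$.*

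1. *If $(a,c)$ and $(b,c)$ are alike, and $q_c$ is right of $C_a$ and left of $C_b$, then $a<_x b$.*
2. *If $(c,a)$ and $(c,b)$ are alike, and $p_c$ is below $D_a$ and above $D_b$, then $a<_y b$.*

**Proof.** The two statements are exchanged by a reflection of $Q$ in a diagonal, so we prove the first.

For $B\subseteq A$ put $N(B)=\bigcup_{a\in B}N_a$ and $S(B)=\bigcup_{a\in B}S_a$. These sets meet only in the points $p_a$ with $a\in B$. Each such point is an end of $N(B)$ and of $S(B)$, because it lies on no other curve $C_b$.

A *rerouting* of $C_a$ within $B$, for $a\in B$, is a curve $C'_a$ made of two arcs. The arc $N'_a\subseteq N(B)$ runs from a root to $p_a$, and the arc $S'_a\subseteq S(B)$ runs from $p_a$ to a root. A rerouting is a simple curve from top to bottom, and it contains no $p_b$ with $b\ne a$.

**Claim 1.** *Let $z$ be an interior point of $Q$. Suppose $z$ is joined to $\partial Q$ by a path that misses $N_a\cup N'_a$ and the top side, and also by a path that misses $S_a\cup S'_a$ and the bottom side. Then $z$ lies on the same side of $C_a$ as of $C'_a$.*

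Close up $C_a$ and $C'_a$ along the part of $\partial Q$ to their left. The point $z$ is left of one of the curves exactly when its closed curve has odd winding number around $z$.

Modulo 2, the sum of the two closed curves equals the sum of two other closed curves. One consists of $N_a$, $N'_a$ and a piece of the top side. The other consists of $S_a$, $S'_a$ and a piece of the bottom side. By assumption, $z$ lies in the unbounded component of the complement of each of these. Both therefore have winding number zero around $z$. △

For $b\ne a$, Claim 1 applies to $z=p_b$ with the paths $S_b$ and $N_b$. Hence no rerouting of $C_a$ changes the side on which $p_b$ lies.

**Claim 2.** *For every $B$ there are reroutings $C'_a$ within $B$, one for each $a\in B$, whose open left parts $L_a$ satisfy the following for $a\neq b$. If $p_b$ is right of $C_a$, then $L_a\subsetneq L_b$. If $p_b$ is left of $C_a$, then $L_b\subsetneq L_a$.*

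Regard $N(B)$ as a plane graph, and choose a spanning forest with exactly one root in each component. Let $N'_a$ be the path in this forest from a root to $p_a$. Choose the arcs $S'_a$ in the same way.

Two curves $C'_a$ and $C'_b$ now share at most an initial and a final segment. The rest of $C'_b$ is connected, contains $p_b$ and misses $C'_a$. So it lies on the same side of $C'_a$ as $p_b$.

If this is the right side, then $L_a$ misses $C'_b$. Since $L_a$ is connected and contains the left side of $Q$, we get $L_a\subseteq L_b$. Otherwise the same argument applies to the right parts and gives $L_b\subseteq L_a$. The inclusions are proper because the curves are distinct. △

Define $a<_x b$ to mean that $p_b$ is right of $C_a$. Claim 2 with $B=A$ identifies this relation with proper inclusion in a chain of sets. It is therefore a linear order.

Now let $a,b,c$ be as in the statement, and apply Claim 2 with $B=\{a,b\}$. Since $(a,c)$ and $(b,c)$ are alike, one of $W_c,E_c$ misses $N(B)$ and the other misses $S(B)$. By Claim 1, the point $q_c$ is right of $C'_a$ and left of $C'_b$. Thus $L_b\not\subseteq L_a$, and so $a<_x b$. ∎

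A *rotor* is an index $a$ for which $K(a,a)$ is $\{ne,sw\}$ or $\{nw,se\}$. In the picture with straight lines, a rotor has two positions, which differ by a half-turn of $q_a$ around $p_a$. The next lemma says that curves have the same two positions.

**Lemma 2 (rotor lemma).** *If $(a,a)$ is falling, then $p_a$ is below $D_a$ if and only if $q_a$ is left of $C_a$. If $(a,a)$ is rising, then $p_a$ is below $D_a$ if and only if $q_a$ is right of $C_a$.*

**Proof.** The curves $C_a$ and $D_a$ cross an odd number of times.

In the falling case, every crossing lies on $N_a\cap E_a$ or on $S_a\cap W_a$. The point $p_a$ is below $D_a$ exactly when the number of crossings of the first kind is odd. This holds exactly when the number of the second kind is even, that is, when $q_a$ is left of $C_a$.

The rising case is the mirror image. ∎

## 3 The Reduction

### 3.1 Decision problems

**Constrained Outer-String (COS)**
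**Instance:** An ordered graph $(G,\sigma)$.
**Question:** Does it have a representation?

**Monotone SAT(4)**
**Instance:** A CNF formula $\Phi$ with the following properties.

- Each clause contains two or three distinct variables.
- Each clause is *positive* (no variable is negated) or *negative* (all are negated).
- Each variable occurs in at most four clauses.

**Question:** Is $\Phi$ satisfiable?

The second problem is NP-hard by a linear-size reduction from 3-SAT. First give every occurrence of a variable its own copy, and tie the copies together by a cycle of implications, as in Tovey [11]. Each variable now occurs at most three times. Then, for each variable $x$, replace the literal $\neg x$ everywhere by a new variable $x'$, and add the clause $(\neg x\vee\neg x')$. Both steps preserve satisfiability.

### 3.2 The idea for the reduction

Every occurrence of a variable in a clause gets a rotor. One position of the rotor says that this occurrence satisfies its clause. By Lemma 2, the position can be read both horizontally and vertically. The horizontal readings of an unsatisfied clause will form a cycle in $<_x$. The vertical readings of two contradictory occurrences will form a cycle in $<_y$.

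Let $\Phi$ be an instance of Monotone SAT(4). Number its clauses so that the positive ones come first. Add to each clause a private *dummy* variable, and number the variables so that the dummies come last. An occurrence of a dummy always counts as false. The other variables and their occurrences are called *real*.

Let $A$ be the set of all occurrences, real or dummy. An occurrence is positive or negative according to its clause. List the occurrences of each clause by increasing variable number, so that the dummy is last. Write $a^+$ for the cyclic successor of $a$ in this list.

The next two subsections define $K$ on certain *special* pairs. For every other pair, $K$ contains all four contacts. We set $G_\Phi=G(K)$.

Given a representation of $G_\Phi$, call a real occurrence $a$ *active* if $p_a$ is below $D_a$.

### 3.3 The clause gadget

For each $a\in A$, the pairs $(a,a)$ and $(a^+,a)$ are special. Their contacts are as follows.

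| occurrence $a$ | $K(a,a)$ | $K(a^+,a)$ |
|---|---|---|
| positive, real | $\{ne,sw\}$ | $\{ne\}$ |
| positive, dummy | $\{nw\}$ | $\{se\}$ |
| negative, real | $\{nw,se\}$ | $\{nw\}$ |
| negative, dummy | $\{ne\}$ | $\{sw\}$ |

In every row, the two pairs are alike.

**Proposition 3.** *In every representation of $G_\Phi$, each clause has an active occurrence.*

**Proof.** Suppose a positive clause has none, and let $a$ be any of its occurrences. Then $q_a$ is right of $C_a$. This follows from Lemma 2 if $a$ is real, and from (S2) if $a$ is the dummy. By (S1), $q_a$ is left of $C_{a^+}$.

Lemma 1 gives $a<_x a^+$. This holds for all occurrences of the clause, so $<_x$ contains a cycle, a contradiction.

For a negative clause, exchange left and right. We obtain $a^+<_x a$ for all its occurrences, which is again a cycle. ∎

### 3.4 The variable gadget

Let $a$ be a positive and $b$ a negative occurrence of the same variable. For all such $a$ and $b$, the pairs $(a,b)$ and $(b,a)$ are special, with

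$$K(a,b)=\{sw\},\qquad K(b,a)=\{se\}.$$

The pairs $(a,a)$ and $(a,b)$ are both falling. The pairs $(b,b)$ and $(b,a)$ are both rising.

**Proposition 4.** *In no representation of $G_\Phi$ are a positive and a negative occurrence of the same variable both active.*

**Proof.** Suppose $a$ and $b$ are such occurrences. The point $p_a$ is below $D_a$, and by (S3) it is above $D_b$. Lemma 1 gives $a<_y b$. Similarly, $p_b$ is below $D_b$ and above $D_a$, which gives $b<_y a$. This is a contradiction. ∎

### 3.5 Wrap-up

**Proposition 5.** *$G_\Phi$ has a representation if and only if $\Phi$ is satisfiable.*

**Proof.** Given a representation, set a variable to true exactly when it has an active positive occurrence. By Proposition 4, the literal of every active occurrence is then true. By Proposition 3, every clause is satisfied.

Conversely, fix a satisfying assignment. Call an occurrence true if it is real and its literal is true, and false otherwise. We place points $p_a,q_a$ as required by Proposition 2.

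*The $x$-coordinates.* Give the clauses disjoint intervals, from left to right in the order of their numbers. The points of an occurrence lie in the interval of its clause. Within a positive clause we require, for each occurrence $a$:

- $q_a$ is left of $p_{a^+}$;
- $p_a$ is left of $q_a$ if $a$ is false, and right of $q_a$ if $a$ is true.

These requirements orient the cycle $p_a,q_a,p_{a^+},q_{a^+},\dots$. Edges of the first kind point forward, and the edge of a true occurrence points backward. Since the clause has a true occurrence, the orientation is acyclic and the requirements can be met. Within a negative clause, exchange left and right.

*The $y$-coordinates.* Give the variables disjoint intervals, from top to bottom in the order of their numbers. The points of an occurrence lie in the interval of its variable. For a dummy occurrence $a$, put $q_a$ above $p_a$. For a real variable, arrange the points from top to bottom in four groups:

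1. the points $p_a$ of its false occurrences;
2. the points $q_a$ of its true occurrences;
3. the points $p_a$ of its true occurrences;
4. the points $q_a$ of its false occurrences.

Only special pairs need checking. We do this for positive $a$; for negative $a$ the letters $e$ and $w$ are exchanged.

- The contact of $(a,a)$ is $ne$ if $a$ is true, $sw$ if $a$ is real and false, and $nw$ if $a$ is a dummy.
- The contact of $(a^+,a)$ has second letter $e$. If $a$ is real, then the variable of $a^+$ lies lower, and the contact is $ne$. If $a$ is a dummy, then the variable of $a^+$ lies higher, and the contact is $se$.
- Let $b$ be an occurrence of the same variable with the opposite sign. One of $a,b$ is true and the other is false, so $q_b$ is lower than $p_a$. Negative clauses lie to the right of positive ones, so the contact of $(a,b)$ is $sw$.

All these contacts belong to the table, and Proposition 2 applies. ∎

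**Proposition 6.** *$G_\Phi$ has no independent set of size four.*

**Proof.** Such a set has the form $\{n_a,s_b,w_c,e_d\}$ with $a\ne b$ and $c\ne d$. All of $(a,c),(a,d),(b,c),(b,d)$ must be special. A special pair $(u,v)$ either has $u=v^+$ or consists of occurrences of one variable.

We first show that $b=c^+$ or $b=d^+$.

- If $b$ is real and positive, every special pair $(b,v)$ within its variable allows $sw$. Hence $b=c^+$.
- If $b$ is real and negative, every such pair allows $se$. Hence $b=d^+$.
- If $b$ is a dummy, the only such pair is $(b,b)$, and the claim follows from $c\neq d$.

Write $\{c,d\}=\{v,v'\}$ with $b=v^+$. Then $v'$ has the variable of $b$. Since $a\ne v^+$, the occurrence $a$ has the variable of $v$. This variable differs from that of $v'$, so $a=(v')^+$.

Thus the variables of $v$ and $v'$ succeed each other in both orders. The variable number increases along every step to a successor, except at a dummy. So one of the two variables is a dummy, and both steps occur in its clause. That clause then has only one real variable, which is impossible. ∎

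It remains to place COS in NP. We use the theorem of Schaefer, Sedgwick and Štefankovič [9] that *weak realizability* is in NP. The input there is a graph and a list of pairs of its edges. The question is whether the graph has a plane drawing in which only listed pairs cross.

Given $(G,\sigma)$ with at least two vertices, form a cycle through the vertices in the order $\sigma$, with a new vertex between any two consecutive ones. Add a hub adjacent to the whole cycle. No edge of this wheel may be crossed. For each edge $uv$ of $G$, add a path of length two from $u$ to $v$, and call its edges the *half-edges* at $u$ and at $v$. Half-edges at $u$ and $u'$ may cross exactly when $u=u'$ or $uu'$ is an edge of $G$.

A representation gives such a drawing, by running the half-edges along the strings. Conversely, in such a drawing all half-edges lie in the face of the wheel bounded by the cycle, since no other face contains two vertices of $G$. The unions of the half-edges at each vertex then give a representation by Proposition 1.

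Together with Propositions 5 and 6, this proves the main result.

**Theorem 1.** *COS is NP-complete. It remains NP-complete for ordered graphs that have independence number at most three and whose vertex set is the union of four cliques, each an interval of the prescribed order.*

By the remark after Proposition 2, four cliques cannot be replaced by three.

## 4 A Sandwich Theorem

The strings built for $G_\Phi$ may be complicated, because most edges are realized by fingers. A sparser graph avoids this. Let $\mathcal R_k$ be the class of ordered graphs that have a representation in the square, in general position, by axis-parallel polygonal strings with at most $k$ bends each.

**Theorem 2 (Sandwich Theorem).** *There is a constant $k$ such that recognition is NP-hard for every class $\mathcal C$ of ordered graphs that contains $\mathcal R_k$ and consists of constrained outer-string graphs.*

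**Proof.** Keep the contacts of all special pairs. For every other pair $(a,b)$, restrict $K(a,b)$ as follows.

- If $a$ and $b$ have different variables, keep only first letter $n$ when the variable of $b$ has the smaller number, and only $s$ otherwise.
- If $a$ and $b$ lie in different clauses, keep only second letter $e$ when the clause of $b$ has the smaller number, and only $w$ otherwise.

Call the resulting ordered graph $H_\Phi$.

Propositions 3 and 4 use only the special pairs. Hence, if $\Phi$ is unsatisfiable, then $H_\Phi$ has no representation and lies outside $\mathcal C$.

If $\Phi$ is satisfiable, the points from Proposition 5 obey the new restrictions, because of the way the intervals were ordered. We count the fingers that Proposition 2 needs. Every set $K(a,b)$ now has at most two elements, and it has just one unless $a$ and $b$ share a clause or a variable. At most seven occurrences share a clause or a variable with a given one, counting that one itself. So each vertex needs at most seven fingers, and its set is a union of at most ten axis-parallel segments.

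In Proposition 1, thicken these segments to rectangles of generic widths. The resulting strings are in general position and have at most $k$ bends, for an absolute constant $k$. Thus $H_\Phi\in\mathcal R_k\subseteq\mathcal C$. ∎

Two such strings cross at most $(k+1)^2$ times. So the constrained problem is also NP-hard when any two strings may meet at most $\ell$ times, for every fixed $\ell\ge(k+1)^2$.

### 4.1 An application: obstructions and running time

Classes of ordered graphs are often described by forbidden induced ordered subgraphs; see [4]. Theorem 1 limits what such a description can achieve here.

**Theorem 3.**

1. *Unless NP = coNP, the constrained outer-string graphs cannot be characterized by a family of forbidden induced ordered subgraphs whose membership problem is in NP.*
2. *Under the Exponential Time Hypothesis, COS has no algorithm with running time $2^{o(n)}$ on graphs with $n$ vertices.*

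**Proof.** A forbidden subgraph, together with a certificate that it belongs to the family, would certify a negative instance. This would put an NP-complete problem in coNP.

For the second statement, a 3-SAT formula with $m$ clauses leads to a graph $G_\Phi$ with $O(m)$ vertices. By the sparsification lemma [5], the hypothesis excludes running time $2^{o(m)}$ for 3-SAT. ∎

## 5 Open questions and extensions

The proof of Theorem 2 allows two strings to cross several times, and we do not see how to reduce this to a single crossing.

- What is the complexity of the constrained problem when any two strings may meet at most once?

Our instances contain large cliques. These serve to realize the edges that the chosen position of a rotor leaves unused. The bipartite case is tractable [1], which suggests a second question.

- Is COS NP-hard for triangle-free graphs, or for graphs with some fixed bound on the clique number?

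Finally, the order lemma uses only that the north half of one curve avoids the south halves of the others. It may therefore apply to other drawing problems in which paths with fixed ends can cross only in prescribed parts.
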